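\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bn}{{\boldsymbol n}}
\newcommand{\be}{{\boldsymbol e}}
\newcommand{\dd}{{\rm d}}
\newcommand{\HH}{{\cal H}_{L,N}}

\title{Multiple orthogonality, Hamilton's equations\\ and hypergeometric determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mano and Tsuda solved the polynomial Hamiltonian system $\HH$, which contains the sixth Painlev\'e equation and the Garnier systems, by block-Toeplitz determinants of hypergeometric integrals. We give a short and self-contained proof of their theorem. In homogeneous coordinates, Hamilton's equations follow from their off-diagonal part, and this part is read off from the derivatives of multiple orthogonal polynomials. Only Cramer's rule, one integration by parts and the chain rule are needed. A sign in the correspondence of parameters is also corrected.
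\end{abstract}

\tableofcontents

\section*{Introduction}

Fix integers $L\ge2$ and $N\ge1$, and put $r=L-1$. Unless a range is given, $i,j$ run over $0,\dots,N$ and $k,l$ over $0,\dots,r$. Let $e_k,\kappa_k,\theta_i$ be complex constants with $\sum_k\kappa_k=\sum_i\theta_i$. Let $x_1,\dots,x_N$ be independent variables, and set $x_0=1$. Consider the polynomials
\begin{equation}\label{eq:K}
K_i=\sum_k e_kq_k^ip_k^i+\sum_j\sum_{k<l}q_k^ip_k^jq_l^jp_l^i
+\sum_{j\ne i}\frac{x_j}{x_i-x_j}\sum_{k,l}q_k^ip_k^jq_l^jp_l^i
\end{equation}
in unknowns $q_k^j,p_k^j$, whose superscripts are indices. Put $q_k^0=q_0^j=1$, and eliminate all $p_k^0$ and $p_0^j$ by the constraints
\begin{equation}\label{eq:con}
\sum_jq_k^jp_k^j=\kappa_k,\qquad \sum_kq_k^jp_k^j=\theta_j.
\end{equation}
Denote by $x_iH_i$ what then becomes of $K_i$. Tsuda's system $\HH$ \cite{tsu14} is
\[
\frac{\partial q_k^j}{\partial x_i}=\frac{\partial H_i}{\partial p_k^j},\qquad
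\frac{\partial p_k^j}{\partial x_i}=-\frac{\partial H_i}{\partial q_k^j}
\qquad(1\le i,j\le N,\ 1\le k\le r).
\]

Its determinantal solutions are built from the multi-valued form
\[
\omega={t_r}^{\alpha_r-1}\prod_{l=1}^{r-1}{t_l}^{\alpha_l-\gamma_{l+1}}
\prod_{l=1}^{r}(t_{l-1}-t_l)^{\gamma_l-\alpha_l-1}
\prod_{i=1}^N(1-x_it_r)^{-\beta_i}\,\dd t_1\cdots\dd t_r,\qquad t_0=1.
\]
Let $\cal C$ be any twisted cycle for $\omega$. All we ask of it is that we may differentiate under the integral sign and use Stokes' formula without boundary terms. The simplex $\{0\le t_r\le\dots\le t_1\le1\}$ qualifies if ${\rm Re}\,\gamma_l>{\rm Re}\,\alpha_l>0$ and $|x_1|,\dots,|x_N|<1$. For a function $f$ of $s=t_r$, define
\[
\mu_0(f)=\int_{\cal C}f\,\omega,\qquad
\mu_k(f)=\int_{\cal C}f\,(t_{k-1}-t_k)\,\omega\quad(1\le k\le r).
\]
For a linear functional $\chi$ we write $s^b\chi$ for $f\mapsto\chi(s^bf)$. For a list of functionals we put
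\[
[\chi_1,\dots,\chi_\nu]=\det\bigl(\chi_a(s^{b-1})\bigr)_{1\le a,b\le\nu},
\]
the empty determinant being $1$. Given $\bn=(n_0,\dots,n_r)\in({\mathbb Z}_{\ge0})^L$ and $0\le k\le L$, let $\Delta^{(k)}(\bn)$ be the determinant of the list whose $a$th block, for $a=0,\dots,r$ in this order, is
\[
s^{n_a}\mu_a,\dots,s\mu_a\quad\text{if }a<k,\qquad\qquad
s^{n_a-1}\mu_a,\dots,\mu_a\quad\text{if }a\ge k.
\]
This is the block-Toeplitz determinant of \cite[Sect.~5.1]{mt}. Let $\be_0,\dots,\be_r$ be the standard basis of ${\mathbb Z}^L$. Let $\ell_i$ be the shift $\beta_i\mapsto\beta_i-1$, which multiplies $\omega$ by $1-x_is$.

\begin{thm}[Mano--Tsuda {\cite[Theorem~5.3]{mt}}]\label{thm:main}
Let $n\ge1$ be an integer and $\bn=(0,n,\dots,n)$. Suppose that $\kappa_0-\sum_{i=1}^N\theta_i=nr$, and set
\begin{equation}\label{eq:par}
\alpha_k=e_k-e_0,\qquad\beta_i=-\theta_i,\qquad\gamma_k=e_k-e_0-\kappa_k-n
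\qquad(i,k\ge1).
\end{equation}
Then a solution $(\hat q_k^i,\hat p_k^i)_{i,k\ge1}$ of $\HH$ is given by
\begin{align}
\hat q_k^i&=-x_i\,
\frac{\Delta^{(0)}(\bn+\be_0)\ \ell_i\bigl(\Delta^{(k+1)}(\bn-\be_k)\bigr)}
{\Delta^{(k+1)}(\bn+\be_0-\be_k)\ \ell_i\bigl(\Delta^{(0)}(\bn)\bigr)},\label{eq:qhat}\\
\hat q_k^i\hat p_k^i&=x_i\frac{\partial}{\partial x_i}\log\frac{\Delta^{(k+1)}(\bn)}{\Delta^{(k)}(\bn)}.\label{eq:phat}
\end{align}
\end{thm}

As in \cite{mt}, it is understood that these formulae do define $\hat q_k^i$ and $\hat p_k^i$, that is, none of the determinants in them vanishes identically (see Remark~\ref{rem:generic}). We work on an open set where they have no zeros and $0,x_0,\dots,x_N$ are distinct. The last term in (\ref{eq:par}) is printed as $+n$ in the arXiv text of \cite{mt}; Remark~\ref{rem:sign} shows that $-n$ is correct.

The proof in \cite{mt} starts from three earlier results: the equivalence of $\HH$ with a Schlesinger system \cite{tsu14}, the solution for $n=0$ \cite{tsu12}, and an explicit solution of the attached Fuchsian system \cite{tsu15}. It builds a Schlesinger transformation from two approximation problems and Mahler's duality between them, and then computes the transformed residue matrices. Our purpose is to prove the theorem without any of these. No auxiliary Fuchsian system occurs in our proof, and no result from the papers just cited is assumed.

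In Sect.~\ref{sect:ham} we reduce $\HH$ to equations for the derivatives $\partial q_k^j/\partial x_i$ and $\partial p_k^j/\partial x_i$ with $i\ne j$ (Proposition~\ref{prop:ham}). In Sect.~\ref{sect:mop} we arrange the functionals $s^b\mu_k$ in one sequence, and differentiate the polynomials annihilated by consecutive terms of it (Proposition~\ref{prop:diff}). In Sect.~\ref{sect:sol} we apply suitable functionals to the resulting two identities and obtain the theorem, together with its form in iterated integrals. The appendix, which is independent of the rest, shows that the Schlesinger transformation of \cite{mt} can itself be justified without the duality.

\section{From off-diagonal equations to the Hamiltonian system}\label{sect:ham}

We keep all the unknowns $q_k^j,p_k^j$, and treat the index $i=0$ like the others by putting
\[
\delta_i=x_i\frac{\partial}{\partial x_i}\quad(i\ge1),\qquad\delta_0=-\delta_1-\dots-\delta_N.
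\]
For $i\ne j$, set
\begin{equation}\label{eq:B}
B_k^{ji}=\sum_{l>k}q_l^jp_l^i+\frac{x_j}{x_i-x_j}\sum_lq_l^jp_l^i.
\end{equation}

\begin{prop}\label{prop:ham}
Let $q_k^j,p_k^j$ be functions satisfying {\rm(\ref{eq:con})}, with all $q_k^0$ and $q_0^j$ nonzero. Suppose that, for $i\ne j$,
\begin{align}
\delta_iq_k^j&=B_k^{ji}q_k^i+(c_{ik}-d_{ij})q_k^j&&(j,k\ge0),\label{eq:offq}\\
\delta_ip_k^j&=B_{k-1}^{ij}p_k^i-(c_{ik}-d_{ij})p_k^j&&(j,k\ge1),\label{eq:offp}
\end{align}
where $c_{ik}$ and $d_{ij}$ are functions such that $\sum_ic_{ik}=\kappa_k-e_k+e_0$. Then $\HH$ is solved by
\begin{equation}\label{eq:cross}
\hat q_k^j=q_k^j\,\frac{q_0^0}{q_k^0q_0^j},\qquad
\hat p_k^j=p_k^j\,\frac{q_k^0q_0^j}{q_0^0}\qquad(j,k\ge1).
\end{equation}
\end{prop}

\begin{proof}
Differentiating (\ref{eq:K}), we see that (\ref{eq:offq}) and (\ref{eq:offp}) are the equations
\begin{equation}\label{eq:hom}
\delta_iq_k^j=\frac{\partial K_i}{\partial p_k^j}+(c_{ik}-d_{ij})q_k^j,\qquad
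\delta_ip_k^j=-\frac{\partial K_i}{\partial q_k^j}-(c_{ik}-d_{ij})p_k^j
\end{equation}
for $i\ne j$. We first extend them to $i=j$. Put
\[
M_{kl}=\sum_jq_k^jp_l^j,\qquad T_{ij}=T_{ji}=\sum_{k,l}q_k^ip_k^jq_l^jp_l^i,
\]
so that $\sum_{i,j}T_{ij}=\sum_{k,l}M_{kl}M_{lk}$. Since $\frac{x_j}{x_i-x_j}+\frac{x_i}{x_j-x_i}=-1$, we have
\begin{align*}
\sum_iK_i&=\sum_ke_kM_{kk}+\sum_{k<l}M_{kl}M_{lk}-\sum_{i<j}T_{ij}\\
&=\sum_k\Bigl(e_kM_{kk}-\frac12{M_{kk}}^2\Bigr)+\frac12\sum_j\Bigl(\sum_kq_k^jp_k^j\Bigr)^2.
\end{align*}
Under (\ref{eq:con}), the derivatives of this sum in $p_k^j$ and $q_k^j$ are $(e_k-\kappa_k+\theta_j)q_k^j$ and $(e_k-\kappa_k+\theta_j)p_k^j$. Define $d_{jj}$ by $\sum_id_{ij}=\theta_j+e_0$. Then both sides of each equation in (\ref{eq:hom}) sum to zero over $i$. Hence the equations for $i\ne j$ imply those for $i=j$.

Next, for nonzero functions $\xi_k,\eta_j$, the substitution
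\[
(q_k^j,\,p_k^j)\mapsto\bigl(\xi_k\eta_jq_k^j,\ p_k^j/(\xi_k\eta_j)\bigr)
\]
preserves $K_i$ and (\ref{eq:con}). In (\ref{eq:hom}) it only adds $\delta_i\log\xi_k$ to $c_{ik}$ and $-\delta_i\log\eta_j$ to $d_{ij}$. Choose $\xi_k=q_0^0/q_k^0$ and $\eta_j=1/q_0^j$. This produces (\ref{eq:cross}) and makes $q_k^0=q_0^j=1$. The equations (\ref{eq:hom}) for $q_k^0$, $q_0^j$ and $q_0^0$ now have zero left-hand sides, and they give
\[
c_{ik}-d_{ij}=-\frac{\partial K_i}{\partial p_k^0}-\frac{\partial K_i}{\partial p_0^j}+\frac{\partial K_i}{\partial p_0^0}.
\]
On the other hand, a pair $(q_k^j,p_k^j)$ with $j,k\ge1$ enters exactly three of the eliminated variables, namely $p_k^0$, $p_0^j$ and $p_0^0$. It does so through the terms $-q_k^jp_k^j$, $-q_k^jp_k^j$ and $+q_k^jp_k^j$, respectively. By the chain rule, the right-hand sides of (\ref{eq:hom}) for $i,j,k\ge1$ are therefore $x_i\,\partial H_i/\partial p_k^j$ and $-x_i\,\partial H_i/\partial q_k^j$.
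\end{proof}

\section{Multiple orthogonal polynomials and their derivatives}\label{sect:mop}

From now on we assume the hypotheses of Theorem~\ref{thm:main}, and put $m=nr$ and $u_i=1/x_i$.

\subsection{Preliminaries}

Extend the indices by
\[
t_{a+r}=st_a,\qquad\alpha_{a+r}=\alpha_a+1,\qquad\gamma_{a+r}=\gamma_a+1,
\]
and put $\sigma_a=\alpha_a-\gamma_a$, which has period $r$. The conditions on the parameters give
\begin{equation}\label{eq:par2}
\kappa_0=m+\sum_{i\ge1}\theta_i,\qquad
\kappa_k=\alpha_k-\gamma_{k+m}\quad(k\ge1),\qquad
\theta_0=\sigma_1+\dots+\sigma_r,
\end{equation}
the last because $\sum_k\kappa_k=\sum_i\theta_i$.

By a \emph{rational function} we mean one in $s$ whose finite poles lie among $u_1,\dots,u_N$; its coefficients may depend on $x$. On such functions define
\[
\psi_a(f)=\int_{\cal C}f\,t_{a-1}\,\omega,\qquad\varphi_a=\psi_a-\psi_{a+1}\qquad(a\ge1).
\]
Thus $\varphi_a=\mu_a$ for $a\le r$, and $\varphi_{a+r}=s\varphi_a$. To each index $i$ we attach a functional $\lambda_i$ and a vector $g_i$. For $i\ge1$ they are
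\[
\lambda_i(f)=f(u_i),\qquad g_i=\frac{\theta_iu_i}{s-u_i}.
\]
For $i=0$ we put $\lambda_0=\psi_{r+1}=s\mu_0$, and adjoin to the space of rational functions a new basis vector $g_0$, with the rules
\[
sg_0=g_0,\qquad\varphi_a(g_0)=\sigma_a,\qquad\lambda_j(g_0)=0\quad(j\ge1).
\]
It plays the part of a delta function at $s=u_0=1$; the value $\lambda_0(g_0)$ is never needed. The identities $\varphi_a(sf)=\varphi_{a+r}(f)$ and, for $j\ge1$, $\lambda_j(sf)=u_j\lambda_j(f)$ remain true for $f=g_0$. For a rational function $f$, telescoping gives
\begin{equation}\label{eq:tel}
\lambda_0\bigl((s-1)f\bigr)=-(\varphi_{r+1}+\dots+\varphi_{2r})(f).
\end{equation}
Finally, for a rational function $f$, set
\[
\nabla_if=\delta_if+\frac{\theta_is}{s-u_i}f\quad(i\ge1),\qquad
\nabla_0f=\delta_0f+s\frac{\partial f}{\partial s}+\lambda_0(f)\,g_0,
\]
and let
\[
d_{ij}=\frac{\theta_iu_j}{u_j-u_i}\quad(i,j\ge1,\ i\ne j),\qquad d_{i0}=d_{0j}=0\quad(i,j\ge1).
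\]

\begin{lemma}\label{lem:nabla}
For a rational function $f$ and a polynomial $P$, we have
\begin{align}
\varphi_a(\nabla_if)&=\delta_i\varphi_a(f)\qquad(i\ge1),\label{eq:ni}\\
\varphi_a(\nabla_0f)&=(\delta_0-\gamma_a)\varphi_a(f)+\sigma_a(\lambda_0-\psi_a)(f),\label{eq:n0}\\
\lambda_j(\nabla_iP)&=(\delta_i+d_{ij})\lambda_j(P)\qquad(i\ne j).\label{eq:nl}
\end{align}
\end{lemma}

\begin{proof}
Differentiation under the integral sign gives (\ref{eq:ni}), and also (\ref{eq:nl}) for $j=0$. For $j\ge1$, (\ref{eq:nl}) is the chain rule, since $\delta_0u_j=u_j$.

To prove (\ref{eq:n0}), put $D=s\,\partial/\partial s+\sum_{i\ge1}\theta_is/(s-u_i)$ and let $1\le a\le r$. Consider the form $(t_{a-1}-t_a)\omega$. Apart from the factors $(t_{a-1}-t_a)^{-\sigma_a}$ and $\prod_{i\ge1}(1-x_is)^{\theta_i}$, it is homogeneous in $t_a,\dots,t_r$ of degree $\alpha_a$, the differentials being counted. Hence the Lie derivative of $f\,(t_{a-1}-t_a)\omega$ along $\sum_{l=a}^rt_l\,\partial/\partial t_l$ equals
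\[
\bigl\{(t_{a-1}-t_a)(D+\alpha_a)f+\sigma_at_af\bigr\}\,\omega.
\]
This form is exact, so its integral is zero. As $\psi_{a+1}=\psi_a-\varphi_a$, we obtain
\begin{equation}\label{eq:pearson}
\varphi_a\bigl((D+\gamma_a)f\bigr)=-\sigma_a\psi_a(f).
\end{equation}
Replacing $f$ by $sf$ turns (\ref{eq:pearson}) into the same formula for $a+r$, so it holds for all $a\ge1$. Now apply $\varphi_a$ to $\sum_i\nabla_if=Df+\lambda_0(f)g_0$, and use (\ref{eq:ni}) and (\ref{eq:pearson}).
\end{proof}

\subsection{Orthogonality and a Christoffel--Darboux formula}

Let $V$ be the space of polynomials of degree less than $m$. Reordering the lists shows that
\[
\tau_k:=[\varphi_{k+1},\dots,\varphi_{k+m}]=\pm\Delta^{(k+1)}(\bn)\ne0\qquad(0\le k\le r).
\]
We shall use this in the following form:
\begin{quote}
$(\ast)$ \ An element of $V$ is determined by its values under $\varphi_{k+1},\dots,\varphi_{k+m}$, and these values can be prescribed freely.
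\end{quote}
Call $f$ \emph{$k$-orthogonal} if $\varphi_a(f)=0$ for $k<a\le k+m$. By $(\ast)$, the following exist and are unique:
\begin{itemize}
\item a $0$-orthogonal polynomial $P_0\in s^m+V$;
\item for $k\ge1$, a polynomial $P_k\in V$ with $\varphi_a(P_k)=0$ for $k<a<k+m$ and $\varphi_{k+m}(P_k)=1$;
\item for all $i$ and $k$, a $k$-orthogonal element $G_k^i\in g_i+V$.
\end{itemize}
Since $(s-u_i)g_i$ is a constant, $sG_r^i-u_iG_0^i$ is a polynomial of degree at most $m$. It is $0$-orthogonal because $\varphi_a(sf)=\varphi_{a+r}(f)$, and so it is a multiple of $P_0$. We can therefore define our homogeneous coordinates by
\begin{equation}\label{eq:def}
q_k^j=\lambda_j(P_k),\qquad
p_k^i=\varphi_{k+m}(G_{k-1}^i)\quad(k\ge1),\qquad
sG_r^i-u_iG_0^i=u_ip_0^iP_0.
\end{equation}
By $(\ast)$ again,
\begin{equation}\label{eq:step}
G_{k-1}^i-G_k^i=p_k^iP_k\qquad(k\ge1).
\end{equation}
Summing this over $k$ and inserting it in the last formula of (\ref{eq:def}), we get an identity of Christoffel--Darboux type:
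\begin{equation}\label{eq:cd}
(s-u_i)\,G_r^i=u_i\sum_kp_k^iP_k.
\end{equation}

\begin{lemma}\label{lem:cd}
We have $\lambda_j(G_k^i)=B_k^{ji}$ for $i\ne j$, and $\sum_kq_k^ip_k^i=\theta_i$ for every $i$.
\end{lemma}

\begin{proof}
Let $i\ne j$. Then $\lambda_j(sG_r^i)=u_j\lambda_j(G_r^i)$; for $j=0$ this follows from (\ref{eq:tel}), since $G_r^i$ is $r$-orthogonal and $m\ge r$. Applying $\lambda_j$ to (\ref{eq:cd}) and noting that $u_i/(u_j-u_i)=x_j/(x_i-x_j)$, we find $\lambda_j(G_r^i)=B_r^{ji}$. The other values of $k$ follow from (\ref{eq:step}).

For the second claim, apply $\lambda_i$ to (\ref{eq:cd}). If $i\ge1$, the left-hand side is a polynomial with value $\theta_iu_i$ at $s=u_i$. If $i=0$, it equals $(s-1)(G_r^0-g_0)$, and (\ref{eq:tel}) shows that its image is $\sigma_{r+1}+\dots+\sigma_{2r}=\theta_0$.
\end{proof}

\subsection{Differential equations}

Put
\[
c_{00}=m,\qquad c_{i0}=\theta_i,\qquad c_{0k}=-\gamma_{k+m},\qquad c_{ik}=0\qquad(i,k\ge1).
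\]
By (\ref{eq:par}) and (\ref{eq:par2}), we have $\sum_ic_{ik}=\kappa_k-e_k+e_0$ for every $k$.

\begin{prop}\label{prop:diff}
For all $i$ and $k$,
\begin{align}
\nabla_iP_k&=q_k^i\,G_k^i+c_{ik}P_k,\label{eq:dP}\\
\nabla_iG_k^j&=B_k^{ij}\,G_k^i+d_{ij}G_k^j\qquad(j\ge1,\ j\ne i).\label{eq:dG}
\end{align}
\end{prop}

\begin{proof}
Let $f$ be $P_k$ or $G_k^j$. The coefficient of $G_k^i$ on the right is $\lambda_i(f)$, by (\ref{eq:def}) and Lemma~\ref{lem:cd}.

In each formula the two sides differ by an element of $V$. For $i\ge1$, indeed, the principal part of $\nabla_if$ at $u_i$ is $\lambda_i(f)g_i$, that of $\nabla_iG_k^j$ at $u_j$ is $d_{ij}g_j$, and the coefficient of $s^m$ in $\nabla_iP_0$ is $\theta_i$. For $i=0$, the terms in $g_0$ agree, while $\delta_0+s\,\partial/\partial s$ preserves $V$, kills $g_j$ and multiplies $s^m$ by $m$.

By $(\ast)$ it remains to compare the values of $\varphi_a$ for $k<a\le k+m$. We have
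\begin{equation}\label{eq:window}
\lambda_0-\psi_a=\pm\sum_{\min(a,r+1)\le b<\max(a,r+1)}\varphi_b.
\end{equation}
Each index here satisfies $k<b\le k+m$, and $b<k+m$ if $k\ge1$, because $k\le r\le m$. So (\ref{eq:window}) annihilates $f$. Moreover $\varphi_a(f)$ is $0$ or $1$. Lemma~\ref{lem:nabla} thus gives
\[
\varphi_a(\nabla_if)=0\quad(i\ge1),\qquad\varphi_a(\nabla_0f)=-\gamma_a\varphi_a(f).
\]
The only value that need not vanish is $\varphi_{k+m}(\nabla_0P_k)=c_{0k}$ for $k\ge1$. The right-hand sides take the same values.
\end{proof}

\begin{remark}
Differentiating an orthogonal polynomial and identifying the result by its orthogonality is Laguerre's method; see Magnus \cite{mag} for its link with the Painlev\'e equations, and Filipuk, Van Assche and Zhang \cite{fvz} for multiple orthogonality. Formula (\ref{eq:cd}) is a variant of the Christoffel--Darboux formula of Daems and Kuijlaars \cite{dk}. The idea of working with $N+1$ indices and a homogeneity relation is taken from Tsuda's derivation of $\HH$ \cite{tsu14}, and coboundary relations like (\ref{eq:pearson}) are used in \cite{tsu12}. Related determinant formulae for isomonodromic $\tau$-functions were obtained by Bertola \cite{ber} and by Ishikawa, Mano and Tsuda \cite{imt}, in both cases through Schlesinger transformations. What we add is the observation that, with the pair $(\lambda_0,g_0)$, the identities (\ref{eq:dP}) and (\ref{eq:dG}) contain Hamilton's equations themselves.
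\end{remark}

\section{Solutions of $\HH$ in terms of determinants}\label{sect:sol}

\subsection{Verification of the equations}\label{subsect:ver}

We check the hypotheses of Proposition~\ref{prop:ham} by applying three functionals to Proposition~\ref{prop:diff}.

\medskip\noindent
\underline{(i) The equations for $q$.}\quad
Apply $\lambda_j$, with $j\ne i$, to (\ref{eq:dP}). By (\ref{eq:nl}) and Lemma~\ref{lem:cd},
\[
(\delta_i+d_{ij})q_k^j=B_k^{ji}q_k^i+c_{ik}q_k^j.
\]
This is (\ref{eq:offq}).

\medskip\noindent
\underline{(ii) The equations for $p$.}\quad
Let $j,k\ge1$ and $i\ne j$. Apply $\varphi_{k+m}$ to (\ref{eq:dG}) with $k-1$ in place of $k$. By (\ref{eq:window}), $\lambda_0-\psi_{k+m}$ annihilates $G_{k-1}^j$. Hence (\ref{eq:ni}) and (\ref{eq:n0}) give
\[
(\delta_i+c_{ik})p_k^j=B_{k-1}^{ij}p_k^i+d_{ij}p_k^j.
\]
This is (\ref{eq:offp}).

\medskip\noindent
\underline{(iii) The constraints.}\quad
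Let $k\ge1$ and put $\rho_k=\varphi_k(P_k)$. Cramer's rule gives $\rho_k=\pm\tau_{k-1}/\tau_k$. We have $\varphi_k(G_k^i)=-p_k^i\rho_k$ by (\ref{eq:step}), and $(\lambda_0-\psi_k)(P_k)=-(\varphi_k+\dots+\varphi_r)(P_k)=-\rho_k$. So applying $\varphi_k$ to (\ref{eq:dP}) yields
\[
\delta_i\rho_k=-q_k^ip_k^i\rho_k\quad(i\ge1),\qquad
(\delta_0-\alpha_k)\rho_k=-(q_k^0p_k^0+\gamma_{k+m})\rho_k.
\]
In view of (\ref{eq:par2}), these say that
\begin{equation}\label{eq:qp}
q_k^ip_k^i=\delta_i\log\frac{\tau_k}{\tau_{k-1}}\quad(i\ge1),\qquad
q_k^0p_k^0=\kappa_k+\delta_0\log\frac{\tau_k}{\tau_{k-1}}.
\end{equation}
Summing over $i$, we get $\sum_iq_k^ip_k^i=\kappa_k$ for $k\ge1$. The constraints involving $\theta_j$ are in Lemma~\ref{lem:cd}. The one involving $\kappa_0$ follows from all the others, since $\sum_k\kappa_k=\sum_j\theta_j$.

\subsection{Result}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
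It remains to express the $q_k^j$ as determinants. Let $\Lambda_0$ be the list defining $\Delta^{(0)}(\bn)$, and for $k\ge1$ let $\Lambda_k$ be the list defining $\Delta^{(k+1)}(\bn-\be_k)$. They are rearrangements of $(\varphi_1,\dots,\varphi_m)$ and $(\varphi_{k+1},\dots,\varphi_{k+m-1})$. By Cramer's rule there are factors $C_k=\pm1/\tau_k$ such that $\chi(P_k)=C_k[\chi,\Lambda_k]$ for every functional $\chi$.

Take $\chi=\lambda_0=s\mu_0$. In $[\chi,\Lambda_0]$ we may replace it by $\mu_0=s\mu_0+\varphi_1+\dots+\varphi_r$. Therefore
\[
q_0^0=C_0\,\Delta^{(0)}(\bn+\be_0),\qquad
q_k^0=C_k\,\Delta^{(k+1)}(\bn+\be_0-\be_k)\quad(k\ge1).
\]
Take next $\chi=\lambda_i$ with $i\ge1$. For a list $\Lambda$ of length $\nu$, compute $[\lambda_i,\Lambda]$ in the monic basis $1,\,s-u_i,\,(s-u_i)s,\,\dots,\,(s-u_i)s^{\nu-1}$. As $s-u_i=-u_i(1-x_is)$, the result is $(-u_i)^\nu\ell_i([\Lambda])$. Thus
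\[
q_0^i=C_0(-u_i)^m\,\ell_i\bigl(\Delta^{(0)}(\bn)\bigr),\qquad
q_k^i=C_k(-u_i)^{m-1}\,\ell_i\bigl(\Delta^{(k+1)}(\bn-\be_k)\bigr)\quad(k\ge1).
\]
In particular all $q_k^0$ and $q_0^i$ are nonzero, so Proposition~\ref{prop:ham} applies. The factors $C_k$ cancel in (\ref{eq:cross}), leaving (\ref{eq:qhat}). Finally $\hat q_k^i\hat p_k^i=q_k^ip_k^i$, and (\ref{eq:qp}) is (\ref{eq:phat}).
\end{proof}

The passage to iterated integrals is Andr\'eief's classical argument, as in \cite{mt}. Let $\bn$ be arbitrary. For each pair $(a,b)$ with $0\le a\le r$ and $1\le b\le n_a$, take a copy of $\cal C$. Write $s_{a,b}$ for its coordinate $s$ and $\dd\mu_a(s_{a,b})$ for the form defining $\mu_a$ on it. Order the pairs lexicographically, and put
\[
W=\prod_{(a,b)>(a',b')}(s_{a,b}-s_{a',b'}).
\]
By multilinearity and Vandermonde's formula, $\Delta^{(k)}(\bn)$ is the integral of
\[
W\prod_{a<k}\prod_bs_{a,b}\ \prod_{a,b}{s_{a,b}}^{n_a-b}\,\dd\mu_a(s_{a,b}).
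\]
Averaging over the permutations of each block, under which $W$ is alternating, gives
\[
\Delta^{(k)}(\bn)=\frac1{n_0!\cdots n_r!}\int W\prod_{a<k}\prod_bs_{a,b}\
\prod_a\prod_{b<b'}(s_{a,b}-s_{a,b'})\ \prod_{a,b}\dd\mu_a(s_{a,b}).
\]

\begin{remark}\label{rem:sign}
The sign in (\ref{eq:par}) agrees with the shift $\kappa_k\mapsto\kappa_k-n$ recorded in \cite[Sect.~4.3]{mt}, and it can be tested by hand. Take $L=2$, $N=n=1$, $\theta_1=0$, $\kappa_0=1$ and ${\cal C}=[0,1]$. The moments are beta integrals, and the theorem gives $p=0$ and $q=x/(\gamma_1+1-\alpha_1x)$. At $p=0$ the equation for $q$ is
\[
x\frac{\dd q}{\dd x}=\alpha_1q+1+\frac{(1+\kappa_1q)(1-q)}{x-1}.
\]
It holds if and only if $\gamma_1=\alpha_1-\kappa_1-1$.
\end{remark}

\begin{remark}\label{rem:generic}
For the simplex and generic $\alpha_k,\gamma_k$, the determinants in Theorem~\ref{thm:main} are nonzero already at $x_1=\dots=x_N=0$, where $\ell_i$ acts trivially. There $\psi_1(s^b)$ is a product of beta functions, and (\ref{eq:pearson}) gives
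\[
\psi_{a+1}(s^b)=\frac{b+\alpha_a}{b+\gamma_a}\,\psi_a(s^b).
\]
For $a>k$, the ratio $\varphi_a(s^b)/\psi_{k+1}(s^b)$ is thus a rational function of $b$ that vanishes at infinity and has simple poles exactly at $-\gamma_{k+1},\dots,-\gamma_a$. Also $\lambda_0\equiv\psi_{k+1}$ modulo $\Lambda_k$. Row operations therefore reduce each determinant to a nonzero multiple of a Cauchy determinant with entries $1/(b+\gamma_a)$, possibly bordered by a row of ones.
\end{remark}

\begin{remark}
Sects.~\ref{sect:mop} and \ref{subsect:ver} use only $m\ge r$, the relations (\ref{eq:par2}), $\alpha_k=e_k-e_0$, $\beta_i=-\theta_i$ and $\tau_k\ne0$. Hence (\ref{eq:def}) and (\ref{eq:cross}), whenever they are defined, solve $\HH$ for any integer value $m\ge L-1$ of $\kappa_0-\sum_{i\ge1}\theta_i$, whether or not it is a multiple of $L-1$.
\end{remark}

\appendix
\section{Schlesinger transformations without duality}

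We reprove here the other ingredient of \cite{mt}, its Theorem~1.6. The determinant argument is the classical one of Hermite--Pad\'e theory (cf.\ \cite{mah}).

Let $\dd Y/\dd z=A(z)Y$ be an $L\times L$ Fuchsian system with a fundamental solution
\[
Y=\Psi(z)z^{E_0}\quad\text{near }z=0,\qquad
Y=\Phi(w)w^{E_\infty}C\quad\text{near }w=1/z=0.
\]
Here $E_0,E_\infty$ are diagonal, $C$ is constant, $\Psi$ and $\Phi$ are holomorphic, $\Psi(0)$ is upper unitriangular, and $\Phi(0)$ is invertible and lower triangular. Let $\boldsymbol f$ be the first column of $\Phi$. Let $Q(w)$ be the Hermite--Pad\'e matrix in the normalization of \cite{mt}: its entries are polynomials, monic of degree $n$ on the diagonal, of degree less than $n$ below it, and of degree at most $n$ and divisible by $w$ above it, and $Q{\boldsymbol f}=O(w^{nL})$.

\begin{prop}
The polynomial matrix $R(z)=z^nQ(1/z)$ has determinant $1$. The matrix $RY$ solves a Fuchsian system of the same form, with the same monodromy and with $E_\infty$ shifted by ${\rm diag}(nr,-n,\dots,-n)$.
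\end{prop}

\begin{proof}
The matrix $R(0)$ is upper unitriangular, so $\det Q$ is monic of degree $nL$. Put
\[
\hat\Phi=Q\,\Phi\,{\rm diag}(w^{-nL},1,\dots,1).
\]
It is holomorphic at $w=0$, and $\hat\Phi(0)$ is lower triangular because $Q(0)$ and $\Phi(0)$ are. From $\det Q\det\Phi=w^{nL}\det\hat\Phi$ we see that $w^{nL}$ divides $\det Q$. Hence $\det Q=w^{nL}$, $\det R=1$ and $\det\hat\Phi=\det\Phi$.

It follows that $R^{-1}$ is polynomial. So the new coefficient $RAR^{-1}+(\dd R/\dd z)R^{-1}$ has at most simple poles at the finite poles of $A$, and no other finite poles. At $z=0$ the factor $R\Psi$ is normalized like $\Psi$. At infinity,
\[
RY=\hat\Phi\,w^{E_\infty+{\rm diag}(nr,-n,\dots,-n)}C
\]
with $\hat\Phi(0)$ invertible, so this point is Fuchsian with the stated exponents. The monodromy is unchanged because $R$ is single-valued.
\end{proof}

\end{document}
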